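\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Global rigidity on algebraic surfaces]{Global rigidity of generic frameworks on algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson and Nixon characterised generic global rigidity on the circular cylinder. We extend their theorem to every irreducible algebraic surface in $\bR^3$. Let $k$ be the dimension of the isometry group of the surface and $G$ be a connected graph with at least $7-k$ vertices. When $k=1$, a generic realisation of $G$ is globally rigid exactly when $G$ is $2$-connected and redundantly rigid. For the cone, sufficiency was conjectured by Jackson, McCourt and Nixon. When $k=0$, as for the ellipsoid, the condition is that $G$ is redundantly rigid and is not one exceptional graph on nine vertices. The proof also gives a Laman-type characterisation of rigidity when $k=0$.
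\end{abstract}

\maketitle

\section{Introduction}

By a \emph{surface} we mean a $2$-dimensional set $\M\subset\bR^3$ which is the zero set of an irreducible real polynomial $h$. A \emph{framework} $(G,p)$ on $\M$ consists of a finite simple graph $G=(V,E)$ and a point $p_v\in\M$ for each $v\in V$. Frameworks $(G,p)$ and $(G,q)$ are \emph{equivalent} if $\|p_u-p_v\|=\|q_u-q_v\|$ for all $uv\in E$, and \emph{congruent} if this holds for all $u,v\in V$. We call $(G,p)$ \emph{globally rigid} on $\M$ if all equivalent frameworks on $\M$ are congruent to it. It is \emph{generic} if its coordinates have transcendence degree $2|V|$ over the field generated by the coefficients of $h$.

A \emph{symmetry} of $\M$ is an isometry of $\bR^3$ which preserves $\M$, and the \emph{type} $k$ of $\M$ is the dimension of its group of symmetries. Planes and spheres have type $3$, circular cylinders have type $2$, and all other surfaces have type $1$ or $0$. Circular cones, tori and elliptical cylinders have type $1$. An ellipsoid with three distinct axes has type $0$. We say that $G$ is \emph{rigid} on $\M$ if the squared edge lengths, as functions on $\M^V$, have a Jacobian of generic rank $2|V|-k$. It is \emph{redundantly rigid} if it stays rigid when any one edge is deleted.

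Rigidity is understood when $k\geq1$. Recall that a graph is \emph{$(2,k)$-tight} if $|E|=2|V|-k$ and $|E'|\leq 2|V'|-k$ for each subgraph $(V',E')$ with $E'\neq\emptyset$.

\begin{thm}[\cite{Lam,NOP,NOP2}]\label{thm:knownrigid}
A graph with at least two vertices is rigid on a surface of type $k\geq1$ if and only if it has a spanning $(2,k)$-tight subgraph.
\end{thm}

Global rigidity has been characterised when $k\geq2$. The first part of the next theorem combines work of Hendrickson \cite{Hen}, Connelly \cite{Con}, Jackson and Jord\'an \cite{JJ}, and Connelly and Whiteley \cite{CW}. The second part is the main result of Jackson and Nixon \cite{JN}.

\begin{thm}\label{thm:knownglobal}
A generic framework $(G,p)$ with at least four vertices on a plane or sphere is globally rigid if and only if $G$ is $3$-connected and redundantly rigid. One with at least five vertices on a circular cylinder is globally rigid if and only if $G$ is $2$-connected and redundantly rigid.
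\end{thm}

Jackson, McCourt and Nixon \cite{JMN} obtained similar necessary conditions for the cone and the ellipsoid. They conjectured that their conditions are sufficient on the cone \cite[Conjecture 9.1]{JMN}, and McCourt and Nixon \cite{MN} derived a recursive construction with this conjecture in view. For the ellipsoid, the authors of \cite{JMN} knew of no connected redundantly rigid graph which fails to be globally rigid.

Our main result covers all surfaces. Let $K_5\cdot K_5$ denote the union of two copies of $K_5$ with exactly one common vertex.

\begin{thm}\label{thm:main}
Let $\M$ be a surface of type $k$, let $G$ be a connected graph with at least $7-k$ vertices, and let $(G,p)$ be generic on $\M$. Then $(G,p)$ is globally rigid on $\M$ if and only if $G$ is redundantly rigid on $\M$ and
\begin{enumerate}
\item[(a)] $G$ is $3$-connected, when $k=3$;
\item[(b)] $G$ is $2$-connected, when $k\in\{1,2\}$;
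\item[(c)] $G\neq K_5\cdot K_5$, when $k=0$.
\end{enumerate}
\end{thm}

The cases $k\geq2$ are Theorem \ref{thm:knownglobal}, and we prove the cases $k\leq1$. The surface may be singular, disconnected or unbounded. To make (c) combinatorial we need to know which graphs are rigid when $k=0$. This was left open in \cite{JMN,NOP2}, and our proof answers it as well.

\begin{thm}\label{thm:laman}
A graph is rigid on a surface of type $0$ if and only if it has a spanning $(2,0)$-tight subgraph which contains no copy of $K_5$.
\end{thm}

Cruickshank, Guler, Jackson and Nixon \cite{CGJN} found the same condition for frameworks in which each vertex is constrained to a plane, the planes being generic and independent of the points; see also \cite{JNT}. Their theorem does not apply to a prescribed surface, where each point determines its tangent plane.

The proof is organised as follows. Given equivalent frameworks $(G,p)$ and $(G,q)$, call a vertex $v$ \emph{aligned} if some symmetry takes $p_v$ to $q_v$. The key step is to show that all vertices are aligned when $G$ is a circuit of the rigidity matroid with at least $7-k$ vertices. In place of the recursive constructions and stress matrices of \cite{JN}, we compare transcendence degrees, in the spirit of \cite{JJS,JMN}. Section \ref{sec:generic} collects preliminaries. Section \ref{sec:small} shows how a vertex of small degree forces alignment, and Section \ref{sec:circuits} propagates alignment through a circuit and proves Theorem \ref{thm:laman}. We deduce Theorem \ref{thm:main} in Section \ref{sec:global}. The main difficulty, which does not arise when $k\geq2$, is that a circuit may have minimum degree four. We deal with this in Section \ref{sec:four}.

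\section{Generic points and symmetries}\label{sec:generic}

From now on $\M$ has type $k\leq1$. Let $\bK$ be the field of real numbers which are algebraic over the field generated by the coefficients of $h$. For a finite tuple $s$ of real numbers, let $[s]$ be the field of real numbers algebraic over $\bK(s)$. A \emph{field} will always mean a real closed field of this form. We regard planes and affine maps as tuples by taking coordinates. We write $\td(s/t)$ for the transcendence degree of $[s,t]$ over $[t]$, and $\td(s)$ for that of $[s]$ over $\bK$.

The \emph{locus} of $s$ over a field $L$ is the smallest complex variety which is defined over $L$ and contains $s$. We use the following standard facts. The locus is irreducible of dimension $\td(s/L)$, so it is unchanged if we enlarge $L$ without changing $\td(s/L)$. It is nonsingular at $s$, and its real tangent space there consists of the vectors $Ds$, where $D$ is a derivation of $\bR$ over $L$. Every neighbourhood of $s$ contains real points of the locus which are generic over any prescribed larger field.

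Let $S$ be the symmetry group of $\M$ and $S^\circ$ be its identity component. Then $S$ is a real algebraic group with finitely many components, each containing an element defined over $\bK$. A \emph{mirror} is a plane whose reflection belongs to $S$. When $k=0$ we put $o(x)=x$ for $x\in\M$.

Suppose $k=1$. A group of screw motions is not semialgebraic, so we may choose coordinates in which $S^\circ$ consists of the rotations about, or the translations along, the third axis. Put $o(x)=(x_1^2+x_2^2,x_3)$ or $o(x)=(x_1,x_2)$ respectively. The fibres of $o$ are the orbits of $S^\circ$, and $h=f\circ o$ with $f$ irreducible. The planes which contain the axis, or respectively are orthogonal to it, are mirrors. We call them \emph{principal}. They are permuted by $S$, and there are only finitely many other mirrors. The polynomial $f(s^2,t)$ has at most two irreducible factors, exchanged by $s\mapsto-s$. Hence, in both cases, the irreducible components of the sections of $\M$ by principal mirrors are all congruent.

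\begin{lem}\label{lem:position}
Let $(a_1,a_2,a_3,a_4)$ be generic on $\M$.
\begin{enumerate}
\item[(a)] The four points are affinely independent, and the projections of $a_2-a_1$ and $a_3-a_1$ to the tangent plane at $a_1$ are linearly independent.
\item[(b)] The line $a_1a_2$ is not contained in $\M$, and only finitely many lines of $\M$ pass through $a_1$.
\item[(c)] Only the identity of $S$ fixes $a_1,\dots,a_{k+1}$. In particular these points do not lie in a mirror.
\item[(d)] If a line $\ell$ is coplanar with the normal line at $a_1$, and $\td(a_1/\ell)=2$, then $\ell$ contains no generic point of $\M$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $\M$ is not a plane. If the line $a_1a_2$ lay in $\M$ then so would every secant, and $\M$ would be a plane. Infinitely many lines through $a_1$ would make $\M$ a cone with vertex $a_1$, which would contain the line $a_1a_2$. This proves (b). If $g\in S$ is not the identity then its fixed points lie in a plane defined over $[g]$. If it fixed $a_1,\dots,a_{k+1}$, we would have $2(k+1)\leq\td(g)+k+1\leq 2k+1$. This proves (c). In (d), the infinitesimal rotation about $\ell$ is tangent to $\M$ at $a_1$ and hence everywhere. So $\ell$ is the axis of $S^\circ$, which is defined over $\bK$.
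\end{proof}

The next count is a version of one used in \cite{JMN}.

\begin{lem}\label{lem:congruent}
Let $p$ be a generic $n$-tuple on $\M$, and let $g\notin S$ be an isometry of $\bR^3$ such that $gp$ lies on $\M$. Then $\td(p,g)\leq n+6$ and $n\leq6-k$.
\end{lem}

\begin{proof}
Each point of $p$ lies on the curve $\M\cap g^{-1}\M$, and $\td(g)\leq6$. This gives the first bound. Apply it to $g_0g$, where $g_0\in S^\circ$ is generic over $[p,g]$, to obtain $2n+k\leq\td(p,g_0g)\leq n+6$.
\end{proof}

\section{Vertices of small degree}\label{sec:small}

We say that $(x,y),(a,b)\in\M\times\M$ are \emph{orthogonal} if $\|x-a\|^2=\|y-b\|^2$, and that $(x,y)$ is \emph{aligned} if $y\in Sx$. The results of this section are analogues for surfaces of the vertex removal arguments of Jackson, Jord\'an and Szabadka \cite{JJS} and Tanigawa \cite{Tan}.

\begin{lem}\label{lem:three}
Let $(a_i,b_i)$, $1\leq i\leq3$, be pairs of nonsingular points of $\M$ with coordinates in a field $L$. Suppose that $a_1a_2a_3$ and $b_1b_2b_3$ are nondegenerate triangles, and that either they are congruent or one of them does not lie in a mirror. Let $(x,y)\in\M\times\M$ be orthogonal to each $(a_i,b_i)$, with $\td(x,y/L)\geq2$. Then $x$ is generic over $L$, and some $g\in S$ defined over $L$ satisfies $gx=y$ and $ga_i=b_i$ for all $i$.
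\end{lem}

\begin{proof}
Let $\sigma$ be the reflection in the plane $b_1b_2b_3$. The three distances determine $y$ from $x$ up to $\sigma$, and similarly determine $x$ from $y$ up to a reflection. So both $x$ and $y$ are generic over $L$.

We first show that the triangles are congruent. By symmetry we may assume that $\sigma\notin S$. In orthonormal coordinates over $L$ in which $\sigma$ negates $y_3$, we have $y_1,y_2,y_3^2\in L(x)$. If $y_3\notin L(x)$ then conjugating $h(y)=0$ gives $h(\sigma y)=0$, and the genericity of $y$ gives $\sigma\in S$. Hence $y=\psi(x)$ for a rational map $\psi$ over $L$. The equations $\|\psi(x')-b_j\|=\|x'-a_j\|$ then hold for all $x'\in\M$ outside a curve. As $x'\to a_i$, the equation with $j=i$ gives $\psi(x')\to b_i$. The other two give $\|b_i-b_j\|=\|a_i-a_j\|$.

Thus some isometry $g$ over $L$ has $ga_i=b_i$ for all $i$. Replacing $g$ by $\sigma g$ if necessary, we have $gx=y\in\M$. Since $x$ is generic over $L$, $g\in S$.
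\end{proof}

Given $p,q\in\M^V$, we write $z=(p,q)$, $z_v=(p_v,q_v)$ and $z_X=(z_v)_{v\in X}$. We apply the terms orthogonal and aligned to the vertices themselves.

\begin{lem}\label{lem:star}
Let $p$ and $q$ each be generic. Suppose $v$ is orthogonal to all vertices of $T\subseteq V-v$, and $\td(z_v/z_T)\geq2$. Suppose also that either $|T|=3$, or $v$ is aligned and $|T|=k+1$. Then some $g\in S$ has $q_u=gp_u$ for all $u\in T+v$.
\end{lem}

\begin{proof}
When $|T|=3$, apply Lemmas \ref{lem:position} and \ref{lem:three}. Otherwise put $(x,y)=z_v$. After applying to $q$ a symmetry defined over $\bK$, we may assume that $o(x)=o(y)$. If $k=0$ and $T=\{u\}$, then $x=y$ is generic over $[z_u]$ and is equidistant from $p_u$ and $q_u$. Hence $p_u=q_u$.

Let $k=1$. Consider the equations $o(x)=o(y)$ and $\|x-p_u\|^2=\|y-q_u\|^2$ for $u\in T$. For rotations we have $y_3=x_3$ and $\|y\|=\|x\|$, so the two distance equations are linear. For translations we have $(y_1,y_2)=(x_1,x_2)$, and the difference of the distance equations is linear. Since $q_T$ does not lie in a mirror, we can solve in both cases to get $y=\psi(x)$, with $\psi$ affine over $[z_T]$. So $x$ is generic over $[z_T]$, and $(x',\psi(x'))$ satisfies the equations for every $x'\in\M$.

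Taking $x'=p_u$ gives $\psi(p_u)=q_u$. It follows that $o(p_u)=o(q_u)$ for all $u\in T+v$, and that these three vertices are pairwise orthogonal. Their angular coordinates (or heights) therefore have the same pairwise distances on the circle (or line) in $p$ as in $q$. Two such triples are related by an isometry of the circle (or line), and this extends to a symmetry of $\M$.
\end{proof}

We will often use the following consequence. If $p$ and $q$ are generic, and $v$ is not aligned and is orthogonal to all vertices of $T\subseteq V-v$, then
\begin{equation}\label{eq:star}
\td(z_v/z_T)\leq4-|T|\qquad\mbox{whenever }|T|\leq3.
\end{equation}
For $|T|=3$ this is Lemma \ref{lem:star}. For $|T|\leq2$, Lemma \ref{lem:position}(a) gives $\td(q_v/p_v,z_T)\leq2-|T|$.

\section{Circuits in the rigidity matroid}\label{sec:circuits}

Our induction keeps track of a set $A\subseteq V$ of vertices which are known to be aligned. Let $d_e$ be the squared length of an edge $e$. For generic $p$, the function
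\[ r_A(E')=\td\big((d_e(p))_{e\in E'}\,/\,(o(p_a))_{a\in A}\big) \]
is the rank function of a matroid $\R_A$. This is the row matroid of the Jacobian of the edge lengths when the vertices of $A$ are confined to their $S^\circ$-orbits. (For $k=0$ these vertices are pinned; compare \cite{JNT}.) We write $\R$ and $r$ when $A=\emptyset$. We identify a circuit with the graph it induces, which is connected.

For $X\subseteq V$ let $E(X)$ be the set of edges induced by $X$, and put $c(X)=2|X\sm A|+k|X\cap A|$. Then $r_A(E)\leq c(V)-k$, and we call $(G,A)$ \emph{rigid} if equality holds. By Lemma \ref{lem:position}(a) and (c), each vertex $v$ of an $\R_A$-circuit has degree at least $c(v)+1$.

A \emph{pair} for $(G,A)$ is a tuple $z=(p,q)$ such that $(G,p)$ and $(G,q)$ are equivalent generic frameworks and every vertex of $A$ is aligned. Since $o(q_a)$ is algebraic over $[p_a]$ for $a\in A$, every pair satisfies
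\begin{equation}\label{eq:upper}
\td(z_X)\leq 2|X|+c(X)-r_A(E(X))\qquad\mbox{for all }X\subseteq V.
\end{equation}
The pair is \emph{full} if equality holds for $X=V$. Every generic $p$ belongs to a full pair: take the locus of $p$ over the field generated by the edge lengths and the $o(p_a)$, $a\in A$, and let $q$ be a real point of it which is generic over $[p]$. If $(G,A)$ is rigid, then any pair becomes full when we replace $q$ by $gq$, with $g\in S^\circ$ generic over $[z]$.

The next lemma handles the circuits to which Section \ref{sec:small} does not apply. Its proof is long, and we give it in Section \ref{sec:four}.

\begin{lem}\label{lem:core}
Let $G$ be an $\R_A$-circuit and $z$ be a full pair for $(G,A)$. Suppose that either
\begin{enumerate}
\item[(i)] $A=\emptyset$, $|V|\geq7-k$ and all degrees are at least four; or
\item[(ii)] $k=0$, $A$ consists of one vertex of degree two, and all other degrees are four.
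\end{enumerate}
Then some vertex of $V\sm A$ is aligned.
\end{lem}

\begin{thm}\label{thm:circuit}
Let $G=(V,E)$ be an $\R_A$-circuit, where $A\subseteq V$. Suppose that $A\neq\emptyset$ or $|V|\geq7-k$. Then $(G,A)$ is rigid, and all vertices are aligned in every pair for $(G,A)$.
\end{thm}

\begin{proof}
It suffices to show that all vertices are aligned in each full pair $z$. Indeed, each $o(q_v)$ is then algebraic over $[p]$, and working along a spanning tree gives $\td(q/p)\leq k$. So $(G,A)$ is rigid, and every pair can be made full by a symmetry.

We use induction on $|V|+|V\sm A|$. Let $A'\supseteq A$ be the set of aligned vertices, and suppose that some edge $e$ has an end outside $A'$.

Suppose first that $A'\neq A$. The dependency among the rows indexed by $E$ is nowhere zero and persists when more vertices are confined. So $e$ lies in an $\R_{A'}$-circuit $C\subseteq G$. This circuit meets $A'$, since otherwise it would be dependent in $\R_A$ and hence equal to $G$. By induction all vertices of $C$ are aligned, contrary to the choice of $e$. Hence $A'=A$.

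Suppose next that some vertex $v$ has degree $c(v)+1$. Since $z$ is full and $E(V-v)$ is independent, (\ref{eq:upper}) gives
\[ \td(z_v/z_{V-v})\geq 2+c(v)-\deg(v)+1=2. \]
By Lemma \ref{lem:star}, $v$ and its neighbours are aligned and pairwise orthogonal. So they lie in $A$, $v$ has degree $k+1$, and the complete graph $K$ on these $k+2$ vertices is an $\R_A$-circuit which does not contain $e$. If $k=0$ then $K$ is a proper subgraph of $G$, which is impossible. If $k=1$, choose an edge $f$ at $v$. Strong circuit elimination gives an $\R_A$-circuit $C\subseteq(G\cup K)-f$ which contains $e$. It avoids $v$, so it must contain the edge of $K-v$, and hence it meets $A$. As $z$ restricts to a pair for $C$, induction again contradicts the choice of $e$.

Hence every vertex $v$ has degree at least $c(v)+2$, and
\[ 4|V\sm A|+(k+2)|A|\leq2|E|\leq4|V\sm A|+2k|A|+2-2k. \]
This forces (i) or (ii) of Lemma \ref{lem:core}, and that lemma contradicts $A'=A$.
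\end{proof}

It remains to describe the small circuits. Let $\R^3$ be the generic rigidity matroid of $\bR^3$ and $r^3$ be its rank function.

\begin{lem}\label{lem:smallcircuits}
An $\R$-circuit with at most $6-k$ vertices is an $\R^3$-circuit. It is either $K_5$ or has six vertices and thirteen edges, and it is rigid in $\bR^3$.
\end{lem}

\begin{proof}
Put $n=6-k$ and take a full pair for $(K_n,\emptyset)$. Then $q=gp$ for an isometry $g$. We have $\td(z)\leq2n+k=n+6$ if $g\in S$, and $\td(z)\leq n+6$ by Lemma \ref{lem:congruent} otherwise. So $r(K_n)=4n-\td(z)\geq3n-6$. The squared distances of $p$ thus form a generic point of the irreducible $(3n-6)$-dimensional variety of squared distances of $n$ points in $\bR^3$. Hence $\R$ and $\R^3$ agree on $K_n$.

An $\R^3$-circuit has minimum degree at least four. On at most six vertices it is therefore $K_5$ or contains the octahedron, which is a base of $\R^3$ on six vertices \cite{Glu}.
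\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:laman}]
By Theorem \ref{thm:circuit} and Lemma \ref{lem:smallcircuits}, every $\R$-circuit $(V',E')$ other than $K_5$ has $|E'|=2|V'|+1$. Conversely, $K_5$ and all graphs with $|E'|>2|V'|$ are dependent. So a graph is independent exactly when it has no subgraph of either kind. A graph is rigid exactly when it has an independent set of $2|V|$ edges.
\end{proof}

In particular, $K_5\cdot K_5$ is redundantly rigid when $k=0$, since deleting any one edge from each $K_5$ leaves a $(2,0)$-tight graph.

\section{Globally rigid frameworks}\label{sec:global}

We now prove Theorem \ref{thm:main} for $k\leq1$. Put $n=|V|\geq7-k$. By Lemma \ref{lem:congruent}, a framework $(G,q)$ on $\M$ is congruent to the generic framework $(G,p)$ if and only if $q\in Sp$.

\begin{lem}\label{lem:big}
Let $G$ be connected and redundantly rigid, with $n\geq7-k$ vertices. Then $G$ contains an $\R$-circuit with at least $7-k$ vertices, unless $k=0$ and $G=K_5\cdot K_5$.
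\end{lem}

\begin{proof}
Suppose there is no such circuit. Since $r\leq r^3$, Lemma \ref{lem:smallcircuits} shows that $\R$ and $\R^3$ agree on $G$. Put $\mu(H)=r^3(H)-2|V(H)|$, so that $\mu(G)=-k$.

Every edge of $G$ lies in a circuit. We can thus build a spanning subgraph $H$ by starting with one circuit and repeatedly adding a circuit with $s\geq1$ old vertices and $m\geq1$ new vertices. At least one step is needed. The added circuit is rigid in $\bR^3$, so with its old vertices pinned it has $3$, $1$ or $0$ degrees of freedom when $s=1$, $s=2$ or $s\geq3$. The step therefore increases $\mu$ by at least $m-3$, $m-1$ or $m$ respectively. Since $s+m\geq5$, the increase is at least one, with equality only if $(s,m)=(1,4)$ or $m=1$.

Initially $\mu\geq-1$, with equality only for $K_5$, and finally $\mu\leq-k$. Hence $k=0$, we start with $K_5$, and there is a single step, which increases $\mu$ by one. As $n\geq7$, this gives $H=K_5\cdot K_5$. Any further edge would increase $r^3$, so $G=H$.
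\end{proof}

\begin{proof}[\bf Proof of sufficiency in Theorem \ref{thm:main}]
Let $(G,q)$ be equivalent to $(G,p)$. The edge lengths have transcendence degree $2n-k$, so $q$ is not collinear. Replace $q$ by $gq$, where $g\in S^\circ$ is generic over $[p,q]$. Then $q$ is generic, $z=(p,q)$ is a pair, and $\td(z_X)\geq2|X|+k$ for every nonempty $X\subseteq V$.

The set $A$ of aligned vertices is nonempty by Lemma \ref{lem:big} and Theorem \ref{thm:circuit}. An edge with an end in $A$ lies in an $\R$-circuit, and hence in an $\R_A$-circuit. By Theorem \ref{thm:circuit} its other end is also in $A$. Thus $A=V$.

If $k=0$ then Lemma \ref{lem:star} gives, for each edge, a symmetry which takes $p$ to $q$ on both its ends. These symmetries coincide by Lemma \ref{lem:position}(c) and connectivity.

If $k=1$ then $G$ is $2$-connected, so each path $uvw$ lies in a cycle. Let $X$ be the vertex set of this cycle. Since $X-v$ is connected and aligned, $\td(z_{X-v})\leq2|X-v|+1$. Hence $\td(z_v/z_u,z_w)\geq2$, and Lemma \ref{lem:star} gives a symmetry which takes $p$ to $q$ on $\{u,v,w\}$. By Lemma \ref{lem:position}(c) it is determined by either edge of the path, so again all these symmetries coincide. In both cases $q\in Sp$.
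\end{proof}

For necessity we use the parity argument of Hendrickson \cite{Hen}, as adapted in \cite{JMN}. The motion which it follows need not be compact on a general surface, so we pass to a projective model.

\begin{proof}[\bf Proof of necessity in Theorem \ref{thm:main}]
If $G$ is not rigid then a full pair $(p,q)$ has $\td(q/p)>k$, so $q\notin Sp$. If $k=1$ and $v$ is a cut vertex, reflect one side of the cut in the principal mirror through $p_v$. The resulting framework is not in $Sp$, by Lemma \ref{lem:position}(c).

Two cases remain, and in each we choose an edge $e$ and a tuple $s$. If $G$ is rigid but $G-e$ is not, let $s$ list the squared edge lengths of $(G-e,p)$. If $k=0$ and $G=K_5\cdot K_5$, let $e$ be an edge of the second $K_5$. Let $s$ list the squared lengths in the first $K_5$ and the ratios $d_f(p)/d_e(p)$ for $f$ in the second, so that $\td(s)\leq9+8$. In both cases $s$ and $t=d_e(p)$ determine all edge lengths. Hence $\td(s)=2n-k-1$ and $t\notin[s]$.

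When $k=1$, use $S^\circ$ to move $p$ so that a chosen vertex lies in a principal mirror $\Pi_0$ defined over $\bK$. For either value of $k$ we then have $\td(p)=2n-k$, so the locus $C$ of $p$ over $[s]$ is a curve. Let $O$ be the circle of real points of its smooth projective model which contains $p$. The function $d_e$ extends to a continuous map $O\to[0,\infty]$. Since $t\notin[s]$, each solution of $d_e=t$ on $O$ is a generic point of $C$. It is thus a framework on $\M$ equivalent to $(G,p)$, and it is not a critical point of $d_e$. So there is a next solution $q\neq p$ along $O$, and the derivative of $d_e$ has opposite signs at $p$ and $q$.

Suppose $q=gp$ with $g\in S$. When $k=1$, the chosen vertex lies in only one principal mirror, so $g$ belongs to the stabiliser of $\Pi_0$, which is finite. For either $k$, then, $g$ has finite order and is defined over $\bK$. It preserves $C$, $O$ and $d_e$, so it reverses the orientation of $O$ and fixes a point $\pi\in O$.

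Let $H$ be $G-e$ in the first case and the first $K_5$ in the second. For $uv\in E(H)$, the vector $p'_u-p'_v$ is a rational function of $p'\in O$ of constant length, so it has a finite value at $\pi$. This value is fixed by the linear part of $g$. That linear part is not the identity, because $g\neq1$ has finite order. The limiting vectors sum to zero around cycles, so they give a planar realisation of $H$ with the same edge lengths as $(H,p)$. These lengths therefore have transcendence degree at most $2|V(H)|-3$. This is impossible, since $r(H)=2n-k-1$ in the first case and $r(H)=9$ in the second. Hence $q\notin Sp$.
\end{proof}

\section{Vertices of degree four}\label{sec:four}

In this section we prove Lemma \ref{lem:core}. In a counterexample, each vertex $v$ of degree four can move along a curve in $\M\times\M$ while the two frameworks stay equivalent. We will show that the curves at adjacent vertices determine each other, and then that no such system of curves exists. The bipartite structure which appears is related to the classical connection between bipartite frameworks and quadrics \cite{BR}.

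We first need two lemmas on plane curves. Let $\gamma$ be an irreducible curve which has infinitely many real points and spans a plane $\Pi$. A real affine bijection $\varphi$ from $\Pi$ to a plane $\Pi'$ is \emph{admissible} for $\gamma$ if $\|x\|^2-\|\varphi x\|^2$ agrees on $\gamma$ with an affine function. Put $\gamma'=\varphi\gamma$. The first lemma is a form of the classical correspondence between confocal conics.

\begin{lem}\label{lem:conic}
Suppose $\varphi$ is admissible and is not an isometry. Then $\gamma$ and $\gamma'$ are noncongruent conics. If they are central, with equations $x^THx=1$ and $y^TH'y=1$ in orthonormal coordinates, then the eigenvalues of $H'^{-1}$ are obtained from those of $H^{-1}$ by adding a common constant.
\end{lem}

\begin{proof}
Let $P$ be the linear part of $\varphi$. Then $\gamma$ is a conic with quadratic part proportional to $I-P^TP\neq0$. In the central case, $P^TH'P=H$ and $P^TP=I-cH$ with $c\neq0$. So $H'^{-1}=PH^{-1}P^T$ is similar to $H^{-1}P^TP=H^{-1}-cI$, and both assertions follow.

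If $\gamma$ and $\gamma'$ were congruent parabolas, we could write both as $x_2=\lambda x_1^2$. Then $\varphi(x)=(sx_1+t,\;s^2x_2+2\lambda stx_1+\lambda t^2)$ for some $s,t$. The second row of $I-P^TP$ vanishes, so $s^4=1$ and $t=0$. This makes $\varphi$ an isometry.
\end{proof}

\begin{lem}\label{lem:planar}
If $\varphi$ is admissible and $\gamma,\gamma'$ lie on $\M$, then $\td(\Pi,\Pi',\varphi)\leq5+k$.
\end{lem}

\begin{proof}
The curves $\gamma$ and $\gamma'$ are components of plane sections, so they are defined over $[\Pi]$ and $[\Pi']$. Two admissible maps from $\gamma$ to $\gamma'$ differ by an admissible map from $\gamma$ to itself, which is an isometry by Lemma \ref{lem:conic}.

By Bertini's theorem a generic plane section of $\M$ is irreducible of degree $\deg h$. It is not a circle, as $\M$ is not a sphere. If $\gamma$ is a circle then so is $\gamma'$, and we obtain $\td(\Pi,\Pi',\varphi)\leq2+2+1$. Otherwise $\gamma$ has finitely many isometries and $\varphi$ is defined over $[\Pi,\Pi']$. It remains to exclude the case when $k=0$ and $\td(\Pi,\Pi')=6$. Here $\gamma$ and $\gamma'$ are complete sections by independent generic planes.

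Suppose $\varphi$ is not an isometry. Then $\M$ is a quadric. It is not invariant under a line of translations, so its generic sections are central. The squared difference of the eigenvalues of $H^{-1}$ is a rational function $\theta$ of the plane. Lemma \ref{lem:conic} gives $\theta(\Pi)=\theta(\Pi')$, so $\theta$ is constant. The sections parallel to $\Pi$ are homothetic and have collinear centres. Their size varies, since $k=0$. Hence $\theta=0$ and $\gamma$ is a circle, a contradiction.

So $\varphi$ extends to an isometry $g$ of $\bR^3$, with $\td(g/\Pi)=3$. The derivations $D$ over $[\Pi]$ give a $3$-dimensional space of infinitesimal isometries $\xi=(Dg)\circ g^{-1}$. Differentiating $h(gx)=0$, for the infinitely many $x\in\gamma$ with coordinates in $[\Pi]$, shows that each $\xi\cdot\nabla h$ vanishes on $\gamma'$.

Let $\xi_1,\dots,\xi_6$ be a basis over $\bK$ for the infinitesimal isometries of $\bR^3$. The map $\M\dashrightarrow\bP^5$ with coordinates $\xi_i\cdot\nabla h$ sends a point to the Pl\"ucker coordinates of its normal line. A normal line meets $\M$ in finitely many points, so the closure $\Sigma$ of the image is a surface. It spans $\bP^5$ because $k=0$. We have shown that $\gamma'$ maps to a curve in a plane of $\bP^5$. Three independent generic points of $\gamma'$ span $\Pi'$, so they form a generic triple on $\M$, and their images span this plane. Hence the span of three generic points of $\Sigma$ contains a curve of $\Sigma$, and so does the span of four.

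On the other hand, a general $3$-space meets $\Sigma$ in finitely many points, and these span it \cite[Lecture 18]{Har}. So the span of four generic points of $\Sigma$ is a general $3$-space, and it contains no curve of $\Sigma$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:core}]
Suppose that no vertex of $V\sm A$ is aligned. Let $B\supseteq A$ be the set of vertices whose degree is not four. Since $|E|\leq2|V|+1-k$, the set $B$ is empty, or is one vertex of degree two or six, or is two vertices of degree five. It is empty if $k=1$, and $A=\emptyset$ if $|B|=2$.

Let $U$ be the vertex set of a component of $G-B$ for which the number $\partial(U)$ of edges to $B$ is least. Let $X$ consist of $U$ and its neighbours. Each vertex of $U$ has at least two neighbours in $U$, so $G[U]$ has a cycle. The numbers $\partial$ are even and sum to at most ten, so
\begin{equation}\label{eq:choice}
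\partial(U)\leq4,\quad\mbox{or else}\quad U=V\sm B\mbox{ and }X=V.
\end{equation}
We also have
\begin{equation}\label{eq:size}
|X|\geq7-k,\quad\mbox{or else}\quad|X|=6\mbox{ and $G[U]$ contains a triangle}.
\end{equation}
Indeed, if $|X|<7-k$ then $B\neq\emptyset$ and $\partial(U)\leq4$. So $|U|\leq5$ and $|E(U)|\geq2|U|-2$. This forces $|U|\geq4$ and a triangle in $G[U]$. If $|X|=5$ then $X$ induces the dependent graph $K_5$, so $G=K_5$, contrary to $B\neq\emptyset$.

\medskip\noindent{\bf Free sets.}
Put $\delta(Y)=2|Y|+c(Y)-|E(Y)|$. Since $G$ is a circuit and $z$ is full, we have $\td(z)=\delta(V)+1$, and $\td(z_Y)\leq\delta(Y)$ for $Y\subsetneq V$. Call $Y\subsetneq V$ \emph{free} if $\td(z_Y)=\delta(Y)$. Comparing these bounds with (\ref{eq:star}) gives the first two statements below, and the third follows from them.
\begin{enumerate}
\item[(F1)] If $v\in U$, then $V-v$ is free and $\td(z_v/z_{V-v})=1$.
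\item[(F2)] If $Y$ is free and $u\in Y\sm A$ has $j\leq3$ neighbours in $Y$, then $Y-u$ is free and $\td(z_u/z_{Y-u})=4-j$.
\item[(F3)] If $\emptyset\neq W\subseteq U$ and $G[W]$ is connected, then $V\sm W$ is free.
\end{enumerate}
In particular, if $W\subseteq U$ induces a cycle and $u\in W$, then $(V\sm W)+u$ is free and
\begin{equation}\label{eq:cycle}
\td(z_u/z_{V\sm W})=2.
\end{equation}

\medskip\noindent{\bf The curves $\Gamma_v$.}
For $v\in U$, let $\Gamma_v$ be the locus of $z_v$ over $[z_{V-v}]$, and let $F_v$ be the smallest field over which it is defined. By (F1) it is a curve, and all its points are orthogonal to $z_u$ for each neighbour $u$ of $v$. By (\ref{eq:star}),
\begin{equation}\label{eq:defined}
F_v\subseteq[z_T]\quad\mbox{for every set $T\subseteq V-v$ of three vertices orthogonal to $v$.}
\end{equation}
Let $\gamma_v$ and $\gamma'_v$ be the two projections of $\Gamma_v$. Taking differences of the four equations $\|x-p_u\|^2=\|y-q_u\|^2$ shows that $y=\varphi_vx$ on $\Gamma_v$, for an invertible real affine map $\varphi_v$. Any one of the equations then shows that $\|x\|^2-\|\varphi_vx\|^2$ is affine on $\gamma_v$.

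\begin{claim}\label{cl:two}
Suppose $Y$ is free and $u\in Y\sm A$ has exactly two neighbours $v,w$ in $Y$, with $v\in U$. Then $F_v\not\subseteq[z_{Y-u}]$.
\end{claim}

\begin{proof}
Suppose otherwise. Choose a real point $z'\in\Gamma_v$ which is near $z_v$ and generic over $[z]$. Then $\td(z_u/z_{Y-u},z')=2$ by (F2), and $z_u$ is orthogonal to $z_v$, $z_w$ and $z'$. By Lemma \ref{lem:position}(b), $\gamma_v$ is not the line $p_vp_w$ and $\gamma'_v$ is not the line $q_vq_w$. So these three pairs give nondegenerate triangles. Neither lies in a mirror, by Lemma \ref{lem:position}(c). Lemma \ref{lem:three} now shows that $u$ is aligned, a contradiction.
\end{proof}

\begin{claim}\label{cl:line}
No curve $\gamma_v$ is a line.
\end{claim}

\begin{proof}
Suppose $\gamma_v$ is a line. Then $\varphi_v$ maps it isometrically to the line $\gamma'_v$, and Lemma \ref{lem:position}(b) gives $F_v\subseteq[z_v]$. By Claim \ref{cl:two}, it suffices to find a free set containing $v$ in which some neighbour $u\in U$ of $v$ has degree two. We may thus assume that no neighbour of $v$ lies on an induced cycle of $G[U-v]$. Note that a vertex which lies on a cycle also lies on an induced cycle.

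Suppose $W\subseteq U-v$ induces a cycle and $w\in U\sm W$ has exactly one neighbour $u$ in $W$. Then $F_w\subseteq[z_{V\sm W}]$ by (\ref{eq:defined}), contrary to Claim \ref{cl:two} for $Y=(V\sm W)+u$. It follows that in $G[U-v]$ every neighbour of a vertex on a cycle is itself on a cycle. Each component of $G[U-v]$ contains a neighbour of $v$, so $G[U-v]$ is a forest.

A vertex of degree at most one in this forest has at least three neighbours in $B+v$. Hence $B=\{b_1,b_2\}$, the forest has no isolated vertices, and every leaf is adjacent to $v$, $b_1$ and $b_2$. Let $u$ be a leaf. If some component $W$ of the forest avoids $u$, then $b_1$ and $b_2$ have degree at most three in the free set $V\sm W$. Deleting them leaves a free set in which $u$ has degree two.

So we may assume that $G[U-v]$ is a tree. If $\partial(U)\leq4$, then it has only two leaves and no other vertex of $U$ is adjacent to $B$. The tree is then a path, and it has no internal vertex since such a vertex would have degree at most three in $G$. This leaves $v$ with degree two, which is false. Hence $U=V\sm B$ by (\ref{eq:choice}). Now $\{u,v,b_1,b_2\}$ is free by (F3), and $\{u,v,b_2\}$ is the required free set by (F2).
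\end{proof}

\begin{claim}\label{cl:nbr}
If $v\in U$ and $uv\in E$, then $\td(z_u/F_v)\leq1$.
\end{claim}

\begin{proof}
Suppose not. Choose three real points of $\Gamma_v$ near $z_v$ which are independent and generic over $[z]$, and let $L$ be the field they generate over $F_v$. Then $\td(z_u/L)\geq2$. By Claim \ref{cl:line} the three points give nondegenerate triangles.

Suppose both triangles lie in mirrors. A mirror has transcendence degree at most one, while each triangle has transcendence degree three over $F_v$. So these mirrors contain $\gamma_v$ and $\gamma'_v$, and hence the generic points $p_v$ and $q_v$. Thus $k=1$, both mirrors are principal, and $\gamma_v$ is congruent to $\gamma'_v$. By Lemma \ref{lem:conic}, $\varphi_v$ is an isometry on the plane of $\gamma_v$, and the triangles are congruent.

Lemma \ref{lem:three} therefore applies in every case. It shows that $p_u$ is generic over $L$ and that $q_u=gp_u$ for some $g\in S$ defined over $L$. The condition that $(a,ga)$ is orthogonal to all points of $\Gamma_v$ is Zariski closed over $L$. It holds for $a=p_u$, so it holds for all $a\in\M$. Taking $a=p_v$ gives $q_v=gp_v$, which contradicts the fact that $v$ is not aligned.
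\end{proof}

Let $u,v\in U$ be adjacent. Then $F_v\subseteq[z_{V-u}]$ by (\ref{eq:defined}), so Claim \ref{cl:nbr} shows that $\Gamma_u$ is the locus of $z_u$ over $F_v$. Hence every point of $\Gamma_u$ is orthogonal to every point of $\Gamma_v$, and $F_u\subseteq F_v$. By symmetry and connectivity, the fields $F_v$, $v\in U$, all equal one field $F$.

Claim \ref{cl:nbr} now gives $\td(z_X)\leq\td(F)+|X|$. We also have $\td(z_X)\geq2|X|+k$; when $k=1$ this holds because $X=V$ and $G$ is $4$-regular. So $\td(F)\geq6+k$ by (\ref{eq:size}). Lemma \ref{lem:planar} now implies that \emph{no curve $\gamma_v$ lies in a plane}.

\medskip\noindent{\bf The structure of $X$.}
Give $\bR^8=\bR\times\bR^3\times\bR^3\times\bR$ the nondegenerate form
\[ \langle(w,x,y,s),(w',x',y',s')\rangle=x\cdot x'-y\cdot y'-ws'-sw'. \]
The \emph{lift} of $\zeta=(x,y)$ is $\hat\zeta=(1,x,y,\frac12(\|x\|^2-\|y\|^2))$. For $\zeta'=(a,b)$ we have $\langle\hat\zeta,\hat\zeta'\rangle=\frac12(\|y-b\|^2-\|x-a\|^2)$, so the two meanings of orthogonality agree.

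Let $\Lambda_v$ be the span of the lifts of the real points of $\Gamma_v$. It is the smallest subspace defined over $F$ which contains $\hat z_v$. Since $\gamma_v$ is not planar, the projection $(w,x,y,s)\mapsto(w,x)$ maps $\Lambda_v$ onto $\bR^4$. Also, $\Lambda_v$ is orthogonal to the four independent vectors $\hat z_u$, $uv\in E$. So $\dim\Lambda_v=4$, the projection is an isomorphism on $\Lambda_v$, and $\Lambda_u=\Lambda_v^\perp$ for adjacent $u,v\in U$. Let $\Lambda$ be one of the spaces $\Lambda_v$, and put
\[ X_1=\{u\in X:\hat z_u\in\Lambda\},\qquad X_2=\{u\in X:\hat z_u\in\Lambda^\perp\}. \]
Then $X=X_1\cup X_2$. If $W\subseteq U$ induces a cycle, then
\begin{equation}\label{eq:outside}
|X_1\sm W|\leq2\quad\mbox{and}\quad|X_2\sm W|\leq2.
\end{equation}
Otherwise some $v\in W$ would be orthogonal to three vertices outside $W$, and (\ref{eq:star}) would contradict (\ref{eq:cycle}).

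Suppose $\Lambda=\Lambda^\perp$. Then $p_X$ and $q_X$ are congruent. The vertices of $U$ are not aligned, so $|X|\leq6-k$ by Lemma \ref{lem:congruent}. As $X_1=X$, the triangle given by (\ref{eq:size}) contradicts (\ref{eq:outside}).

Hence $\Lambda\neq\Lambda^\perp$. So $U$ avoids $X_1\cap X_2$, and $G[U]$ is bipartite with parts $U\cap X_1$ and $U\cap X_2$. The form restricted to $\Lambda$ is nonzero, and the quadric it defines contains an irreducible curve spanning $\Lambda$. So it has rank at least three. Thus $\dim(\Lambda\cap\Lambda^\perp)\leq1$, and $\rho=|X_1\cap X_2|$ is $0$ or $1$.

Let $W\subseteq U$ induce a cycle. Each of its vertices has two neighbours outside $W$. By (\ref{eq:outside}), $|X_i\sm W|=2$, and both these vertices are adjacent to all of $W\cap X_{3-i}$. As $|X\sm W|\geq3>|B|$, one of them, for some $i$, lies in $U$. So $G[U]$ has an induced $4$-cycle. Taking this cycle as $W$ gives $|X_1|=|X_2|=4$. Hence each vertex of $U\cap X_i$ has neighbour set $X_{3-i}$.

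Suppose $X\sm U=\{b_1,b_2\}$. Each $b_j$ then has at least three neighbours in $U$, so $X=V$ by (\ref{eq:choice}). We may assume that $b_2\in X_2\sm X_1$. Its five neighbours lie in $X_1+b_1$, so $b_1\in X_2\sm X_1$ as well, and $\rho=0$.

In all cases we may therefore exchange $X_1$ and $X_2$ if necessary, and label the vertices, so that
\[ X_1\sm X_2\subseteq U,\qquad X_2=\{1,2,3,4\},\qquad 1,2\in U, \]
and so that $3\in U$ and $X_1\cap X_2=\{4\}$ when $\rho=1$. Fix $v\in X_1\sm X_2$, so that $\Lambda_v=\Lambda$. Let $R=0$ if $\rho=0$, and let $R$ be the span of $\hat z_4$ if $\rho=1$.

\medskip\noindent{\bf A relation between tangent spaces.}
For $u\in V$ and $\xi,\eta\in\bR^3$ write $(\xi,\eta)_u=(0,\xi,\eta,p_u\cdot\xi-q_u\cdot\eta)$. Then
\[ \langle(\xi,\eta)_u,\hat z_m\rangle=\xi\cdot(p_m-p_u)-\eta\cdot(q_m-q_u). \]
Let $T_u$ be the $4$-dimensional space of these vectors with $\xi$ and $\eta$ tangent to $\M$ at $p_u$ and $q_u$. We have $D\hat z_u\in T_u$ for every derivation $D$ over $\bK$. By Lemma \ref{lem:position}(a), any two of the functionals $\langle\cdot,\hat z_m\rangle$, $m\neq u$, are linearly independent on $T_u$. Let $\nn$ denote a unit normal to $\M$. The vectors orthogonal to both $\hat z_u$ and $T_u$ form the space
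\[ N_u=\operatorname{span}\{\hat z_u,\ (\nn(p_u),0)_u,\ (0,\nn(q_u))_u\}. \]

Take $j=2$ if $\rho=0$, and $j\in\{2,3\}$ if $\rho=1$. Put $L=[z_{X_2\sm\{1,j\}}]$, and $T'_i=T_i\cap R^\perp$ for $i\in\{1,j\}$. By (F3), deleting the star $(X_1\sm X_2)+j$ from $V$ leaves a free set, in which vertex $1$ has degree $\rho$. The same holds with $1$ and $j$ exchanged. So (F2) gives
\begin{equation}\label{eq:td}
\td(z_1/L)=\td(z_j/L)=4-\rho.
\end{equation}
Let $\mathcal T$ be the space of all $(D\hat z_1,D\hat z_j)$, where $D$ is a derivation over $L$. It is defined over $[z_{X_2}]$, and by (\ref{eq:td}) it projects onto both $T'_1$ and $T'_j$.

The four functionals $\langle\cdot,\hat z_m\rangle$, $m\in X_2$, vanish on the tangent to $\Gamma_v$. So they satisfy a nontrivial linear relation on $T_v$, with coefficients $\omega_m$ say, and $(\omega_1,\omega_j)\neq(0,0)$. Differentiating the equations $\langle\hat z_v,\hat z_m\rangle=0$ and using this relation gives
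\[ \omega_1\langle\hat z_v,\tau_1\rangle+\omega_j\langle\hat z_v,\tau_j\rangle=0\qquad\mbox{for all }(\tau_1,\tau_j)\in\mathcal T. \]
The vector $\hat z_v$ is orthogonal to neither $T'_1$ nor $T'_j$, so both coefficients are nonzero. Since $z_v$ is generic on $\Gamma_v$ over $[z_{X_2}]$, there is a nonzero rational function $f_j$ on $\Gamma_v$ such that
\begin{equation}\label{eq:relation}
\langle\hat\zeta,\tau_1\rangle=f_j(\zeta)\langle\hat\zeta,\tau_j\rangle\qquad\mbox{for }\zeta\in\Gamma_v\mbox{ and }(\tau_1,\tau_j)\in\mathcal T.
\end{equation}
Consider the following cases.

\medskip\noindent{\bf Case 1}: each $f_j$ is constant.
The tangent to $\Gamma_1$ lies in $T_1\cap\Lambda^\perp$, so the pairing between the $4$-dimensional spaces $\Lambda$ and $T_1$ is degenerate. Choose a nonzero $c\in\Lambda$ orthogonal to $T_1$. Then $c\in N_1$ and $c\notin R$. Equation (\ref{eq:relation}) extends linearly to $\Lambda$, so $c$ is orthogonal to $T'_j$. Hence some vector of $c+R$ is orthogonal to $T_j$ and lies in $N_j$.

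Now project to the coordinates $(w,x)$, viewed as homogeneous coordinates on $\bP^3\supset\bR^3$. This projection is injective on $\Lambda$ and takes $N_u$ to the normal line at $p_u$. If $\rho=0$, we find that the normal line at $p_2$ is coplanar with the normal line at $p_1$. This contradicts Lemma \ref{lem:position}(d). If $\rho=1$, the line $\ell$ through $p_4$ and the image of $c$ meets the normal lines at $p_1$, $p_2$ and $p_3$ in $\bP^3$. The first two of these normals span distinct planes with $p_4$, so $\ell$ is defined over $[p_1,p_2,p_4]$. This contradicts Lemma \ref{lem:position}(d) applied to $p_3$.

\medskip\noindent{\bf Case 2}: some $f_j$ is not constant.
Then $f_j$ has a zero on the smooth complex projective model of $\Gamma_v$. The form on $\Lambda$ and the functionals in (\ref{eq:relation}) descend to $\Lambda/R$. Take the limit of $\hat\zeta$ at this zero in the complex projective space of $\Lambda/R$. We obtain a vector $c$ in the complexification of $\Lambda$, and not in that of $R$, with $\langle c,c\rangle=0$ and $\langle c,T'_1\rangle=0$. After adding a multiple of $\hat z_4$ when $\rho=1$, we may assume that $\langle c,T_1\rangle=0$. Thus
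\[ c=w\hat z_1+\lambda(\nn(p_1),0)_1+\lambda'(0,\nn(q_1))_1,\qquad\lambda^2=\lambda'^2. \]
We have $\lambda\neq0$ since $\hat z_1\notin\Lambda$, and we choose the sign of $\nn(q_1)$ so that $\lambda'=\lambda$. For $\zeta=(x,y)$ and $m\in X_2$ put
\[ \Delta_m=\langle\hat\zeta,\hat z_m\rangle,\qquad\alpha_m=\nn(x)\cdot(p_m-x),\qquad\beta_m=\nn(y)\cdot(q_m-y). \]
Since $\langle c,\hat z_m\rangle=0$, we have $w\Delta_m+\lambda(\alpha_m-\beta_m)=0$ at $\zeta=z_1$.

We claim that there is a real point $(x,y)\in\M\times\M$, with $x$ and $y$ each generic over $[z_4]$, such that
\begin{equation}\label{eq:angle}
\td(x,y/z_4)=3,\qquad\Delta_4=0,\qquad\alpha_4^2=\beta_4^2.
\end{equation}
If $\rho=1$ we can take $z_1$, by (\ref{eq:td}). If $\rho=0$, eliminating $w$ and squaring gives
\[ (\Delta_3\alpha_4-\Delta_4\alpha_3)^2=(\Delta_3\beta_4-\Delta_4\beta_3)^2 \]
at $z_1$. Both sides are rational functions over $L=[z_3,z_4]$, and $\td(z_1/L)=4$. So this identity holds for all nonsingular real points $x,y$ of $\M$. Choose $x$ near $p_4$ and generic over $L$. Then choose $y$ near $q_4$ on the curve $\|y-q_4\|=\|x-p_4\|$ of $\M$, generic over $L(x)$. The point $y$ is generic on $\M$ over $L$ and is not algebraic over $L(x)$, so $\Delta_3\neq0$ by Lemma \ref{lem:position}(a). The identity now gives (\ref{eq:angle}).

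By (\ref{eq:angle}), some derivation $D$ over $[y,z_4]$ has $\xi=Dx\neq0$, and $D$ annihilates both $\|x-p_4\|^2$ and $\alpha_4$. Hence
\[ \xi\cdot(p_4-x)=0\qquad\mbox{and}\qquad d\nn_x(\xi)\cdot(p_4-x)=0. \]
The tangential component of $p_4-x$ is nonzero, so $d\nn_x(\xi)$ is a multiple of $\xi$. Thus $p_4-x$ is orthogonal to a principal direction at $x$. If $x$ were not an umbilic, this would place $p_4$ in one of two planes defined over $[x]$, although $(x,p_4)$ is generic. So the generic point $x$ is an umbilic, and $\M$ is a plane or a sphere. This contradicts $k\leq1$ and completes the proof.
\end{proof}

\section{Closing Remarks}

1) When $k=1$, the only redundantly rigid graph with fewer than six vertices is $K_5$, and complete graphs are globally rigid. So $2$-connectivity and redundant rigidity imply generic global rigidity on the cone with no restriction on $|V|$, as conjectured in \cite{JMN}. For example, every $2$-connected $4$-regular graph is generically globally rigid on every surface of type $1$.

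\smallskip
2) For the graphs covered by Theorem \ref{thm:main}, generic global rigidity depends only on the graph and the type of the surface. It can be decided in polynomial time. Indeed, independence in $\R$ can be tested by the pebble game \cite{LS}, together with a search for copies of $K_5$ when $k=0$.

\smallskip
3) The bound $|V|\geq7-k$ ensures that congruences are symmetries, and we do not claim necessity below it. The connectivity hypothesis matters only when $S$ is trivial, since otherwise we can apply a nontrivial symmetry to one component. When $S$ is trivial and each component has at least seven vertices, Lemma \ref{lem:congruent} shows that a generic framework is globally rigid if and only if its components are.

\smallskip
4) Our argument does not give a new proof of Theorem \ref{thm:knownglobal}. When $k\geq2$ the group $S$ is transitive on $\M$, so alignment carries no information.

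\end{document}
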